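\documentclass[10pt, twocolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Sharp Retry Limit for Cognitive Interference Management in Large Retransmission-Based Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A primary user that retransmits failed packets reacts to interference. In a network, its extra transmissions disturb other primary users, which react in turn. This paper determines when a local limit on secondary interference can protect such a network. The network may have any size, finite or infinite, any topology and any bounded backoff rule. Its links carry Poisson traffic with bounded load, and any two given transmissions collide with small probability. The answer depends only on the maximum number $T$ of transmissions of a packet. If $T\leq 8$, the network forgets past interference exponentially fast, and the harm done by any secondary policy is at most a constant times its direct interference. A linear program then approximates the optimal secondary allocation within a constant factor. The constants do not depend on the network. If $T\geq 9$, all of these statements fail: arbitrarily weak interference can cause a fixed loss arbitrarily far away, a short burst can degrade a network forever, and the optimal allocation is NP-hard to approximate within any constant factor. The numbers eight and nine were known from the equilibrium equation of a single ALOHA cell. They are shown here to govern the stochastic network itself, and the complexity of sharing spectrum with it.
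\end{abstract}

\section{Introduction}
\label{intro}
Underlay spectrum sharing rests on a simple premise: if every primary receiver is exposed to little secondary interference, then every primary user loses little. Levorato, Mitra and Zorzi~\cite{lmz} pointed out that this premise ignores the reaction of the primary user. With Automatic Retransmission reQuest (ARQ), interference triggers retransmissions and so changes the future occupation of the channel. For one primary and one secondary link, they cast the problem as a constrained Markov decision process and, for one-sided interference, found the structure of its solution. They also warned that strategies which neglect the long term effect of interference may break their guarantees. Later work added interference cancellation~\cite{mich1,mich2} and several secondary users~\cite{joda}, and~\cite{eswaran} studied a secondary user guided by overheard acknowledgments. In these works the primary system is a single link.

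With many primary links the reaction can spread, since a retransmission provoked on one link is new interference for its neighbors. The decision process then has a state space of exponential size, and two questions come before its solution. Can a limit on direct interference protect the primary network at all? If so, can a good secondary allocation be computed?

Some prior literature indicates that the retry limit matters. ALOHA is bistable~\cite{carleial}. Sakakibara, Muta and Yuba~\cite{saka} found that the bistability disappears when a packet is transmitted at most eight times. For the equilibrium equation of a multichannel cell, Tyagi \emph{et al.}~\cite{tyagi} proved that the solution is unique up to eight transmissions, and that there can be three solutions from nine on. Xin, Starobinski and Noubir~\cite{xin} demonstrated cascades along chains of Wi-Fi links, and explained them by a fixed point analysis of a different collision model. These analyses concern an approximating equation on a particular topology. Rigorous justifications of such equations, \emph{e.g.},~\cite{bmp}, are asymptotic in the number of users. They do not show that a given large network forgets its past, or that its loss is proportional to a small disturbance.

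The contribution of this paper is to answer both questions for stochastic networks of arbitrary size and topology. If $T\leq 8$, the fate of a packet is, up to an exponentially small probability, determined by what happened recently and nearby. Consequently, a secondary system that can destroy each transmission with probability at most $\ell$ raises the packet failure probability by $O(\ell)$, however well it knows the state of the network. This yields a linear program that is safe and within a constant factor of the optimum. If $T\geq 9$, no bound of this kind holds, and unless P${}={}$NP no efficient algorithm, local or centralized, has a constant approximation ratio. The loss of uniqueness thus coincides with the loss of tractability, as in the hard-core model~\cite{weitz,sly}.

The main difficulty is uniformity. Comparing the network with the equilibrium equation leaves an error that does not vanish with time or with $\ell$. We instead count the paths along which a disagreement between two runs can travel, in the spirit of disagreement percolation~\cite{vdbm}, and use the equation only on short, independent pieces of each path. The equation itself is handled by a scaling argument of the kind introduced by Yates~\cite{yates}.

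Two restrictions should be stated at the outset. First, packets arrive as Poisson streams and are served in parallel, whereas the link in~\cite{lmz} serves one packet at a time. Second, the positive results require the probability that two given transmissions collide to be below a constant $\delta$, which we do not make explicit. The constant does not depend on the size or the topology of the network, and the total interference at a receiver need not be small. The negative results hold for every $\delta$.

The paper is organized as follows. Section~\ref{netdes} gives the model. Section~\ref{opt} introduces a tree model and the optimization problem. Sections~\ref{eight} and~\ref{nine} treat the cases $T\leq 8$ and $T\geq 9$. Section~\ref{numres} reports numerical values and Section~\ref{concl} concludes. Proofs are in the appendices.

\section{Network Description}
\label{netdes}
Consider a finite or countable set of primary links sharing $M\geq1$ channels in slotted time. The number of packets arriving at link $i$ in each slot is Poisson with mean $\alpha_i$. A packet has $T$ \emph{attempts}. The first is in its arrival slot, and the others are in increasing later slots. The delays are drawn from a distribution, the \emph{backoff rule}, that may depend on the link. All attempts of a packet lie within $\tau$ consecutive slots. Immediate retransmission corresponds to $\tau=T$. An attempt is actually sent only if all the attempts that precede it in its packet have failed.

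Every attempt uses a uniformly chosen channel. An attempt on link $i$ is erased by noise with probability $\rho_i<1$. If $y$ is an attempt on link $j$, and $x$ is another attempt in the same slot and channel on link $i$, then $y$ \emph{hits} $x$ with probability $\lambda_{ji}$, and we write $y\to x$. All of these choices are independent, and together they form the \emph{primary randomness}.

The parameter $\lambda_{ji}$ is the failure probability increasing factor of~\cite{lmz}. The model covers the collision channel on any graph ($\lambda_{ji}\in\{0,1\}$), and outage under independent Rayleigh fading, where the success probability factorizes over the interferers.

Let $F(x)=1$ if $x$ would fail when sent, and $S(y)=1$ if $y$ is sent. Then
\begin{align}
S(y)&=\bigwedge_{z\text{ precedes }y}F(z),\label{send}\\
F(x)&=N(x)\vee J(x)\vee\bigvee_{y\to x}S(y),\label{fail}
\end{align}
where $N(x)$ indicates erasure by noise, $J(x)$ indicates destruction by the secondary system, and an empty conjunction equals one. A \emph{run} is obtained by fixing $F$ arbitrarily in the negative slots (the \emph{initial condition}) and applying~(\ref{fail}) from slot $0$ on. The \emph{empty start} sets $F=0$ in the negative slots.

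Define
\begin{equation}
K_{ij}=\frac{\alpha_j\lambda_{ji}}{M},\quad G_i=\sum_jK_{ij},\quad b_i=-\log(1-\rho_i).
\end{equation}
For each $k$, the number of $k$-th attempts of link $j$ that hit a given attempt of link $i$ is Poisson with mean $K_{ij}$. We speak of a \emph{$(\Gamma,\tau,\delta)$-network} if
\begin{equation}
G_i\leq\Gamma,\qquad \lambda_{ji}/M\leq\delta\qquad\text{for all }i,j.
\end{equation}
The second condition holds with many weak interferers on one channel, and also with arbitrarily strong interferers if $M\geq1/\delta$. Link $j$ is \emph{within $n$ hops} of $i$ if there is a sequence $i=i_0,\ldots,i_r=j$, $r\leq n$, with $K_{i_{a-1}i_a}>0$ for all $a$. The network is \emph{acyclic} if no such sequence with $r\geq1$ returns to its first link.

The secondary system is described by what it is able to destroy. Let $\Lambda(i,u,c)\in[0,1]$ be a random field indexed by link, slot and channel, independent of the primary randomness, with $\mathbb{E}\Lambda(i,u,c)\leq\ell(i,u)$. Given the field, each attempt is independently \emph{exposed} with the corresponding probability $\Lambda(i,u,c)$. A \emph{policy} destroys any subset of the exposed attempts, possibly none, and may choose it with complete knowledge of the network. We call $\ell$ the \emph{direct interference}. For instance, if secondary user $s$ transmits with probability at most $\kappa_s$ in every state and has factor $\lambda_{si}$ on link $i$, one may take $\ell(i,u)=\sum_s\kappa_s\lambda_{si}$.

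Performance is measured on a \emph{tagged} packet, added to link $i$ in slot $t\geq0$. The packet fails if $F=1$ on all its $T$ attempts. By the Mecke formula (Appendix~\ref{app2}), this is the failure probability of a typical packet, and the throughput of the link is $\alpha_i$ times its complement.

\section{Tree Model and Optimization of the Network}
\label{opt}
The \emph{tree of depth $m$} of an attempt $x$ lists the attempts $y$ that hit $x$ and attaches, for every $z$ preceding such a $y$, the tree of depth $m-1$ of $z$. A tree of depth zero consists of its root. The attempts at levels $0,\ldots,m-1$, whose noise and hitters are inspected, are called \emph{examined}. Put $F_0^-=0$, $F_0^+=1$ and
\begin{equation}
\label{treeeval}
F^{\pm}_{m}(x)=N(x)\vee\bigvee_{y\to x}\ \bigwedge_{z\text{ precedes }y}F^{\pm}_{m-1}(z).
\end{equation}
Call an attempt a \emph{source} if it is exposed or lies in a negative slot. By induction, if no examined attempt is a source, then in every run
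\begin{equation}
\label{sandwich}
F_m^-(x)\leq F(x)\leq F_m^+(x).
\end{equation}

In the \emph{branching tree}, an attempt of link $i$ is erased with probability $\rho_i$ and has a Poisson number of hitters, with mean $K_{ij}$, for each link $j$ and each index $k\leq T$. All subtrees are independent. Write failure probabilities as $f(h)=1-e^{-h}$, call $h$ the \emph{hazard}, and set
\begin{equation}
A(h)=\sum_{k=0}^{T-1}f(h)^k,\quad \Phi_i(\underline h)=b_i+\sum_jK_{ij}A(h_j).
\end{equation}
Thus $A$ is the mean number of transmissions of a packet. By Poisson thinning, in the branching tree of link $i$ the variables $F_m^-$ and $F_m^+$ equal one with probabilities $f(L_m(i))$ and $f(U_m(i))$, where
\begin{equation}
L_0=0,\ U_0=\infty,\ L_{m+1}=\Phi(L_m),\ U_{m+1}=\Phi(U_m).
\end{equation}

The reaction of a link is measured by the elasticity
\begin{equation}
\eta_T=\sup_{h>0}\frac{hA'(h)}{A(h)}.
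\end{equation}
The following fact underlies~\cite{saka,tyagi}. A short proof is given in Appendix~\ref{app1}.
\begin{lemma}
\label{lemeta}
$\eta_T<1$ for $T\leq8$, and $\eta_T>1$ for $T\geq9$.
\end{lemma}

The next lemma, proved in Appendix~\ref{app2}, relates the network to the branching tree.
\begin{lemma}
\label{lemtree}
Plant $n_0$ additional packets in a $(\Gamma,\tau,\delta)$-network and choose some of their attempts as roots. Condition on any family of hits $y\to x$ between planted attempts, with at most one such hit per slot and with $y$ not a root, and ignore $y$ as a hitter of $x$. Then the trees of depth $m$ of the roots are, jointly, within total variation distance $C_0\delta$ of independent branching trees. The constant $C_0$ depends only on $n_0,m,T,\Gamma$.
\end{lemma}

We now define the allocation problem for a finite network. Secondary user $s$ selects a level $\kappa_s\in[0,1]$ and earns $w_s\kappa_s$, with $w_s\geq0$. Each attempt of link $i$ is then destroyed independently with hazard
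\begin{equation}
\beta_i(\underline\kappa)=\sum_s\kappa_s\mu_{si},\qquad\mu_{si}\geq0.
\end{equation}
This describes, \emph{e.g.}, noise-like signals of power $\kappa_s$ whose rates are proportional to power and unaffected by the primary users. It is equivalent to replacing $b_i$ by $b_i+\beta_i$. From the empty start, the failure probability of a tagged packet is nondecreasing in $t$, because (\ref{send}) and~(\ref{fail}) are monotone. Let $\mathcal J_i(\underline\kappa)$ be its limit. The problem is
\begin{equation}
\label{optprob}
\max_{\underline\kappa}\ \sum_sw_s\kappa_s\quad{\rm s.t.}\quad\mathcal J_i(\underline\kappa)-\mathcal J_i(\underline0)\leq\sigma\ \ \forall i.
\end{equation}
Its constraints involve the steady state of the whole network. The \emph{local rule} with margin $C$ ignores every reaction, and is the linear program
\begin{equation}
\label{LP}
\max_{\underline\kappa}\ \sum_sw_s\kappa_s\quad{\rm s.t.}\quad\beta_i(\underline\kappa)\leq\sigma/C\ \ \forall i.
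\end{equation}

\section{At Most Eight Transmissions per Packet}
\label{eight}
\subsection{Reaction of the Primary Network}
For a packet tagged at link $i$ in slot $t$, let $\ell_n$ be the supremum of $\ell(j,u)$ over the links $j$ within $n$ hops of $i$ and the slots $\max(0,t-n)\leq u<t+\tau$.
\begin{theorem}
\label{th1}
Let $T\leq8$. For all $\Gamma$ and $\tau$ there exist $\delta,\gamma>0$ and $C_1<\infty$ such that the following holds in every $(\Gamma,\tau,\delta)$-network. Take two runs with the same primary randomness and the same exposed attempts, but with arbitrary initial conditions and arbitrary policies. The probability that they differ on some attempt of the tagged packet is at most
\begin{equation}
\label{mainbound}
C_1\Big(e^{-\gamma t}+\sum_{n\geq0}e^{-\gamma n}\ell_n\Big).
\end{equation}
\end{theorem}
The proof is in Appendix~\ref{app3}.

With $\ell=0$, Theorem~\ref{th1} says that the steady state is unique and is reached exponentially fast, even in an infinite network. In particular, a secondary burst of any strength and duration is forgotten. If $\ell(j,u)\leq\ell$ everywhere, the steady-state loss of every link is at most $C\ell$, with $C=C_1/(1-e^{-\gamma})$. Finally, interference applied $n$ hops away has an effect of order $e^{-\gamma n}$.

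The intuition is as follows. A change in the outcome of an attempt matters to a neighbor only if it changes whether a retransmission is sent, and only if nothing else destroys the transmission of the neighbor. At low load the first event is rare, and at high load the second is. The elasticity measures the product of the two effects.

The equilibrium equation is also accurate, uniformly over networks.
\begin{theorem}
\label{th2}
Let $T\leq8$. The equation $\underline h=\Phi(\underline h)$ has a unique nonnegative solution $\underline h^*$. For all $\Gamma,\tau$ and $\epsilon>0$ there is $\delta>0$ such that, in every $(\Gamma,\tau,\delta)$-network with a silent secondary system, the steady-state packet failure probability of every link $i$ is within $\epsilon$ of $f(h_i^*)^T$.
\end{theorem}
The proof is in Appendix~\ref{app4}.

\subsection{Near-Optimality of the Local Rule}
\begin{theorem}
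\label{th3}
Let $T\leq8$. For all $\Gamma,\tau$ and $\rho>0$ there exist $\delta,\sigma_0>0$ and $C,R<\infty$ with the following property. In every finite $(\Gamma,\tau,\delta)$-network with $\rho\leq\rho_i\leq1-\rho$ for all $i$, and for every $\sigma\leq\sigma_0$, a solution of~(\ref{LP}) is feasible for~(\ref{optprob}) and earns at least $1/R$ times its optimum.
\end{theorem}
The proof is in Appendix~\ref{app4}. Note that~(\ref{LP}) does not use the topology, the arrival rates or the state of the primary network. Up to a constant factor, a cap on direct interference is therefore the right regulation for static allocations.

\section{Nine or More Transmissions per Packet}
\label{nine}
If $\eta_T>1$, a link can amplify a disturbance, and a chain of links acts as a switch. Each conclusion of Theorem~\ref{th1} then fails.
\begin{theorem}
\label{th4}
Let $T\geq9$. There exist $\Gamma,c>0$, depending only on $T$, such that for every backoff rule and every $\delta>0$:
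\begin{enumerate}
\item For all $\ell>0$ and $n$, there is a finite acyclic $(\Gamma,\tau,\delta)$-network in which direct interference at most $\ell$ on a single link raises by at least $c$ the steady-state failure probability of a link more than $n$ hops away.
\item There is an infinite $(\Gamma,\tau,\delta)$-network in which destroying all attempts during $\tau$ slots raises the failure probability of every link by at least $c$ at all later times.
\end{enumerate}
\end{theorem}

One might hope to replace the local rule by an algorithm that knows the entire network. This does not help.
\begin{theorem}
\label{th5}
Let $T\geq9$. There exist $\Gamma,\rho>0$ and arbitrarily small $\sigma>0$ such that, for every backoff rule, every $\delta>0$ and every $R$, it is NP-hard to approximate the optimum of~(\ref{optprob}) within a factor $R$. This holds for acyclic $(\Gamma,\tau,\delta)$-networks with $\rho\leq\rho_i\leq1-\rho$ and unit weights.
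\end{theorem}
The proofs are in Appendices~\ref{app5} and~\ref{app6}. The networks in Theorem~\ref{th5} satisfy every hypothesis of Theorem~\ref{th3} except the bound on $T$.

\section{Numerical Results}
\label{numres}
Table~\ref{tab} lists rounded values of $\eta_T$, which are not used in the proofs. They indicate the margin that the local rule needs. Suppose that $T\leq 8$ and that the secondary system adds hazards $\beta_i\leq\epsilon h_i^*$. With $c=(1+\epsilon)^{1/(1-\eta_T)}$, inequality~(\ref{scale}) below gives
\begin{equation}
\Phi(c\underline h^*)+\underline\beta\leq(c^{\eta_T}+\epsilon)\underline h^*\leq c\underline h^*.
\end{equation}
The new equilibrium is therefore at most $c\underline h^*$, and a small relative disturbance is amplified by at most $1/(1-\eta_T)$. The bound is moderate for $T\leq7$ and large for $T=8$.

\begin{table}[t]
\centering
\caption{Elasticity and amplification bound.}
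\label{tab}
\begin{tabular}{c|cccccc}
$T$&2&4&6&7&8&9\\\hline
$\eta_T$&0.23&0.56&0.79&0.89&0.98&1.05\\
$1/(1-\eta_T)$&1.3&2.3&4.8&9&$\approx40$&--
\end{tabular}
\end{table}

\section{Conclusions}
\label{concl}
We studied secondary access to a network of mutually interfering ARQ links. With at most eight transmissions per packet, the reaction of the network is local, transient and proportional to the interference, and a linear program gives a safe allocation that is optimal up to a constant. With nine or more, local limits give no such guarantee and the allocation problem is inapproximable. It remains open whether eight is still the threshold when individual collisions are likely, that is, without the bound $\delta$.

\appendices
\section{Proof of Lemma~\ref{lemeta}}
\label{app1}
Differentiating $(1-f)A=1-f^T$ gives $A'=A-Tf^{T-1}$. Hence $A'\leq A$, and
\begin{equation}
\frac{hA'}{A}=h\Big(1-\frac1{Z_T}\Big),\qquad Z_T=\frac1T\sum_{k=0}^{T-1}f^{-k}.
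\end{equation}
Since $Z_T$ increases with $T$, it suffices to consider $T=8$ and $T=9$. At $h=\log4$ we have $Z_9=((4/3)^9-1)/3>4$, so $\eta_9>\frac34\log4>1$.

For $T=8$, put $v=1/(e^h-1)$. Then $1/f=1+v$ and
\begin{equation*}
Z_8-1=3.5v+7v^2+8.75v^3+7v^4+3.5v^5+v^6+v^7/8.
\end{equation*}
The tangent to the logarithm at $4$ gives $h-1\leq\frac1{4v}-0.36$. Multiplying, and discarding terms with negative coefficients,
\begin{equation*}
(h-1)(Z_8-1)\leq0.875+0.49v-1.4v^3<0.99,
\end{equation*}
because $0.49v-1.4v^3\leq\frac23(0.49)\sqrt{0.49/4.2}<0.112$. It follows that $hA'/A\leq1-0.01/Z_8$. For $h\geq\log2$ we have $Z_8\leq2^7$, and for $h\leq\log2$ we have $hA'/A\leq\log2$. Thus $\eta_8<1$.

\section{Proof of Lemma~\ref{lemtree}}
\label{app2}
We use the multivariate Mecke formula~\cite[Thm.~4.4]{lp}. For a Poisson process $\Pi$ with intensity $\nu$ and a function $g\geq0$,
\begin{multline*}
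\mathbb{E}\sum_{\pi_1,\ldots,\pi_n\in\Pi\text{ distinct}}g(\pi_1,\ldots,\pi_n;\Pi)\\
=\int\mathbb{E}\,g(\pi_1,\ldots,\pi_n;\Pi\cup\{\pi_1,\ldots,\pi_n\})\,d\nu^n.
\end{multline*}
Here a point is a packet with its link, arrival slot and delays. Channels, noise and hits are independent labels.

Fix a finite forest, labeled by links, indices of hitters and noise indicators. Let it have $n$ examined attempts and $n_1$ hitters. We bound from below the probability that the roots produce this forest with all hitters in distinct unplanted packets.

By the Mecke formula, this probability is a product of four terms: a factor $K_{ij}$ for each hitter, the probabilities of the noise indicators, a symmetry factor, and the probability that there are no further hits given the prescribed ones. The probability of the forest in the branching model has the same first three terms. Its fourth term is $\prod_xe^{-TG_{i(x)}}$, where $x$ ranges over the examined attempts and $i(x)$ is the link of $x$.

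Further hits have two possible origins. Given the channels of the $n_0+n_1$ listed packets, the unlisted packets that hit some examined attempt form a Poisson set of mean at most $\sum_xTG_{i(x)}$. This set is empty with probability at least $\prod_xe^{-TG_{i(x)}}$, and it is conditionally independent of the hits among listed packets.

Among the listed packets, the conditioning only ties each attempt to the channel of its own prescribed hitters. These groups are disjoint, since no prescribed hitter is examined, and different groups have independent uniform channels. Each listed packet has at most one attempt in a given slot. It therefore produces an unprescribed hit on a given examined attempt with probability at most $\delta$.

The probability of the forest in the network is thus at least its branching probability times $1-\delta n(n_0+n_1)$. Summing over forests, the total variation distance is at most $\delta\,\mathbb{E}[n(n_0+n_1)]$, computed in the branching model. That model has depth $m$, and each attempt has a Poisson number of hitters with mean at most $T\Gamma$. Hence the expectation is bounded in terms of $n_0,m,T,\Gamma$.

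\section{Proof of Theorem~\ref{th1}}
\label{app3}
Assume $T\geq2$, since for $T=1$ the outcomes do not depend on the past or on other links' outcomes. Write $\eta=\eta_T$ and $B=\max(1,T^2\Gamma)$.

\subsection{Contraction in the Branching Model}
The definition of $\eta$ gives $A(ch)\leq c^\eta A(h)$ for $c\geq1$. Hence
\begin{equation}
\label{scale}
\Phi(c\underline h)\leq c^\eta\Phi(\underline h).
\end{equation}
The sequence $L_m$ increases, $U_m$ decreases, and $L_m\leq U_m$. Since $L_1=b+G$ and $U_1=b+TG$, induction yields
\begin{equation}
\label{ratio}
U_m\leq c_mL_m,\qquad c_m=T^{\eta^{m-1}}\to1.
\end{equation}
Put $\epsilon=(1-\eta)/2$, and fix $m$ so large that
\begin{equation}
\theta=c_m^{T-1}(\eta+\epsilon)<1.
\end{equation}
Abbreviate $L=L_m$, $U=U_m$, and define
\begin{gather*}
D(h)=\sum_{k=2}^T(k-1)f(h)^{k-2}=e^hA'(h),\\
Q_{ij}=K_{ij}D(U_j)e^{-L_j},\qquad \omega_i=L_i+\epsilon.
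\end{gather*}
By concavity of $f$, $D(U_j)\leq c_m^{T-2}D(L_j)$. Using $hA'\leq\eta A$, $A'\leq A$ and $\Phi(L)\leq U\leq c_mL$, we obtain
\begin{align}
(Q\omega)_i&\leq c_m^{T-2}\sum_jK_{ij}A'(L_j)(L_j+\epsilon)\nonumber\\
&\leq c_m^{T-2}(\eta+\epsilon)\Phi_i(L)\leq\theta\omega_i.\label{Qw}
\end{align}

Set $g=(m+1)\tau$. Choose $q\geq1$ so large that
\begin{equation}
\label{chooseq}
B^g\,\frac{(1+\epsilon)B}{\epsilon}\,\theta^{q-1}\leq\frac14,
\end{equation}
and put $p=q+g$ and $d=p+m$. None of these constants depends on the network or on $\delta$.

\subsection{Disagreement Paths}
Let $F^-$ be the run with the empty start and $J=0$. Let $F^+$ be the run in which every source fails. By monotonicity, all runs lie between these two. Call $x$ \emph{undecided} if $F^-(x)=0$ and $F^+(x)=1$.

If $x$ is undecided and is not a source, it has a hitter $y$ that is sent in $F^+$ but not in $F^-$. Some attempt preceding $y$ is then undecided, and it lies in an earlier slot. Hence, if an attempt of the tagged packet $\pi_0$ is undecided, there is a path
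\begin{equation*}
x_0,\ (y_1,x_1),\ \ldots,\ (y_n,x_n)
\end{equation*}
with the following properties. The attempt $x_0$ belongs to $\pi_0$. For each $j$, $y_j\to x_{j-1}$, and $x_j$ precedes $y_j$ in a packet $\pi_j$. Every $x_j$ is undecided, every $y_j$ is sent in $F^+$, and $x_n$ is a source. The slots $u_j$ of the $x_j$ satisfy $1\leq u_{j-1}-u_j<\tau$.

Take a shortest such path. Its packets are distinct. Indeed, if $\pi_a=\pi_b$ with $1\leq a<b$, we could pass from $y_a$ directly to $x_b$, and if $\pi_b=\pi_0$ we could start at $x_b$.

We say that step $j$ \emph{passes its test} if
\begin{itemize}
\item $F_m^-(x_{j-1})=0$ when $y_j$ is ignored as a hitter of $x_{j-1}$, and
\item $F_m^+(z)=1$ for every $z\neq x_j$ that precedes $y_j$.
\end{itemize}
Divide the path into periods of $p$ steps. A period \emph{passes} if its first $q$ steps pass their tests.

Let $r\geq0$ be the smallest integer such that the tree of depth $d$ of $x_{rp}$ contains a source. Such an $r$ exists and satisfies $rp\leq n$, since $x_n$ is in that tree for $r=\lfloor n/p\rfloor$. For $a<r$, the trees used to test the period starting at $x_{ap}$ lie inside the tree of depth $d$ of $x_{ap}$, and so contain no source. By~(\ref{sandwich}), this period passes.

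The probability of disagreement is therefore at most $\sum_{r\geq0}\mathbb{E}X_r$. Here $X_r$ counts the paths of $rp$ steps, through distinct packets and starting in $\pi_0$, whose $r$ periods pass and whose endpoint has a source in its tree of depth $d$. The paths counted by $X_r$ are not required to be undecided.

\subsection{Independence of the Periods}
A \emph{skeleton} specifies, for each step $j$, the link $i_j$ of $\pi_j$, its delays, the index $k_j$ of $y_j$ and the index of $x_j$. These data determine all the slots. The \emph{weight} of step $j$ is $K_{i_{j-1}i_j}$ times the probability of the delays. The total weight of the choices for one step is at most $B$.

By the Mecke formula, $\mathbb{E}X_r$ is a sum over $x_0$ and over skeletons. Each term is the product of the weights times the probability of the required event, computed with $\pi_1,\ldots,\pi_{rp}$ planted and conditionally on $y_j\to x_{j-1}$ for all $j$. These hits lie in different slots.

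Fix a skeleton. The tests of the period starting at $x_{ap}$ depend only on the Poisson packets arriving in the window
\begin{equation*}
\big(u_{ap+q}-(m+1)\tau,\ u_{ap}\big]
\end{equation*}
and on labels attached to slots of this window. The remaining $g=(m+1)\tau$ steps of the period each go back at least one slot. Hence the windows are disjoint, and they all lie after slot $u_{rp}$. The tree of $x_{rp}$ and its sources depend only on arrivals and labels up to slot $u_{rp}$, and on the secondary field. The $r$ events that a period passes, and the event concerning the endpoint, are thus independent.

\subsection{Bound for One Period}
Number the steps of the period from $1$. Its window has at most $(q+m+1)\tau$ slots. Since the $u_j$ are distinct, at most $(q+m+3)\tau$ planted packets have an attempt in it. The roots of the tested trees are distinct planted attempts, and none of them is a $y_j$. By Lemma~\ref{lemtree}, the period passes with probability at most
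\begin{equation*}
\prod_{j=1}^qe^{-L_{i_{j-1}}}f(U_{i_j})^{k_j-2}+C_0\delta,
\end{equation*}
where $C_0$ depends only on $q,m,T,\tau,\Gamma$. This bound does not depend on the other periods, except through the link $i_0$.

We now sum over the first $q$ steps with their weights. There are $k_j-1$ choices for the index of $x_j$. The product therefore sums to $e^{-L_{i_0}}(Q^{q-1}v)_{i_0}$, where
\begin{equation*}
v_i=\sum_jK_{ij}D(U_j)\leq B\leq\frac B\epsilon\,\omega_i.
\end{equation*}
By~(\ref{Qw}) and $e^{-L}(L+\epsilon)\leq1+\epsilon$, this sum is at most $(1+\epsilon)B\theta^{q-1}/\epsilon$. The last $g$ steps contribute a factor at most $B^g$. By~(\ref{chooseq}), the total for the period is at most $\frac14+B^pC_0\delta$. We choose $\delta$ so that this is at most $\frac12$.

\subsection{Bound for the Endpoint}
At most $\tau$ planted packets have an attempt in a slot up to $u_{rp}$. Every other packet in the tree of depth $d$ of $x_{rp}$ is reached from one of them by a chain of at most $d$ distinct Poisson packets, each hitting some attempt of the previous one. From a given packet, the expected number of such chains of length $a$ is at most $B^a$. The tree thus contains on average at most $C_2=\tau T(d+1)B^d$ attempts.

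Put $n_r=(rp+d)\tau$. All these attempts are within $n_r$ hops of $i$ and lie in slots of $[t-n_r,t+\tau)$. Given the primary randomness, each one in a nonnegative slot is exposed with probability at most $\ell_{n_r}$. There are no negative slots among them if $t\geq n_r$. Summing over the $T$ choices of $x_0$, and over the periods from the last to the first,
\begin{equation*}
\mathbb{E}X_r\leq T2^{-r}\big(\mathbf 1\{t<n_r\}+C_2\ell_{n_r}\big).
\end{equation*}
The sum over $r$ is at most~(\ref{mainbound}), with $\gamma=(\log2)/(p\tau)$ and a suitable $C_1$.

\section{Proof of Theorems~\ref{th2} and~\ref{th3}}
\label{app4}
\subsection{Theorem~\ref{th2}}
By~(\ref{ratio}), $L_m$ and $U_m$ have a common limit $\underline h^*$. It solves $\underline h=\Phi(\underline h)$ by monotone convergence. Every nonnegative solution lies between $L_m$ and $U_m$ for all $m$, so it is unique.

Apply~(\ref{sandwich}) and Lemma~\ref{lemtree} to the $T$ attempts of a packet tagged at $t\geq m\tau$. Its failure probability lies between $f(L_m(i))^T-C_0\delta$ and $f(U_m(i))^T+C_0\delta$. The two powers enclose $f(h_i^*)^T$ and differ by at most $c_m^T-1$. It suffices to choose first $m$ and then $\delta$.

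\subsection{Theorem~\ref{th3}}
Take $\delta$ from Theorem~\ref{th1}, and $C=\max(1,C_1/(1-e^{-\gamma}))$. The direct interference of an allocation on link $i$ is $f(\beta_i)\leq\beta_i$. Letting $t\to\infty$ in~(\ref{mainbound}) shows that every allocation feasible for~(\ref{LP}) is feasible for~(\ref{optprob}).

Conversely, couple the runs with allocations $\underline0$ and $\underline\kappa$. Every failure of the first is a failure of the second. Consider the event that noise erases the first $T-1$ attempts of the tagged packet, while the last attempt is not erased, has no hitter, and is destroyed by the secondary system. On this event the packet fails in the second run only. Hence
\begin{equation*}
\mathcal J_i(\underline\kappa)-\mathcal J_i(\underline0)\geq c\,f(\beta_i),\qquad c=\rho^Te^{-T\Gamma}.
\end{equation*}
Let $\sigma\leq\sigma_0=c/2$, and let $\underline\kappa$ be feasible for~(\ref{optprob}). Then $f(\beta_i)\leq\frac12$, and so $\beta_i\leq2f(\beta_i)\leq2\sigma/c$. Therefore $\underline\kappa/R$ is feasible for~(\ref{LP}), with $R=2C/c$.

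\section{Proof of Theorem~\ref{th4}}
\label{app5}
A \emph{switch} is a map $\varphi(h)=b+GA(h)$, with $b,G>0$, together with fixed points $h_-<h_0<h_+$ such that $\varphi(h)<h$ on $(h_-,h_0)$ and $\varphi(h)>h$ on $(h_0,h_+)$. Since $\varphi$ is increasing, its iterates decrease to $h_-$ on the first interval and increase to $h_+$ on the second.
\begin{lemma}
\label{lemswitch}
If $T\geq9$, there are switches with arbitrarily small $h_+-h_-$, whose parameters $b,G,h_\pm$ all lie in a fixed compact subset of $(0,\infty)$.
\end{lemma}
\begin{IEEEproof}
The function $\psi(h)=h-A(h)/A'(h)$ is analytic, equals $-1$ at zero and tends to $-\infty$ at infinity. By Lemma~\ref{lemeta} it takes positive values. Let $b_c>0$ be its maximum, attained at $h_c>b_c$. The function $G_b(h)=(h-b)/A(h)$ has derivative
\begin{equation*}
G_b'(h)=(b-\psi(h))A'(h)/A(h)^2.
\end{equation*}
Hence $G_{b_c}$ is strictly increasing. Fix a small $r>0$. For $b<b_c$ close enough to $b_c$, we have
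\begin{equation*}
G_b(h_c-r)<G_b(h_c)<G_b(h_c+r),\qquad G_b'(h_c)<0.
\end{equation*}
Put $G=G_b(h_c)$ and $h_0=h_c$. Then $\varphi(h)-h=A(h)(G-G_b(h))$ is negative just below $h_0$ and positive just above it. It has the opposite signs at $h_c-r$ and $h_c+r$. Take for $h_\pm$ the nearest zeros on the two sides of $h_0$.
\end{IEEEproof}

A \emph{chain} for a switch is a sequence of links on one channel. Every link after the first, the \emph{head}, has noise hazard $b$ and is hit only by its predecessor, with coefficient $K=G$. Any coefficient $K$ can be realized with an arbitrarily small factor $\lambda$, by giving the predecessor the arrival rate $K/\lambda$.

In a finite acyclic network, trees of sufficient depth determine $F$ exactly. By Lemma~\ref{lemtree}, the steady-state failure probability of each link then tends to $f(h)^T$ as $\lambda\to0$, where the hazards $h$ are computed recursively by $\Phi$. The convergence is uniform over networks of bounded depth and load. Along a chain, the hazards are the iterates of $\varphi$.

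Fix a switch and points $h_a\in(h_-,h_0)$ and $h_b\in(h_0,h_+)$. Put $c=(f(h_b)^T-f(h_a)^T)/2$.

For the first claim, give the head of a chain the noise hazard $h_0-\xi$, and let the secondary system add the hazard $2\xi$. Take $\xi\leq\ell/2$ so small that $h_0\pm\xi\in(h_-,h_+)$. Far enough along the chain, the hazard is below $h_a$ without the secondary system and above $h_b$ with it. Choosing $\lambda$ small proves the claim.

For the second claim, take links $0,1,2,\ldots$ on one channel, all with noise hazard $b$. Link $r$ is hit only by link $r+1$, with factor $\lambda_r=\delta'2^{-r}$, and $\alpha_{r+1}=G/\lambda_r$. Here $\delta'\leq\min(\delta,\frac12)$ will be small. Let $N_r(u)$ be the number of attempts sent on link $r$ in slot $u\geq0$, and put
\begin{equation*}
H_r(u)=b-N_{r+1}(u)\log(1-\lambda_r).
\end{equation*}
Given the links above $r$, the attempts of link $r$ fail independently with probabilities $f(H_r(u))$. Hence $N_r(u)$ is conditionally Poisson, with mean at most $T\alpha_r$.

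Consider the empty start, and set $H_r(u)=0$ for $u<0$. Condition on the links above $r+1$, and suppose that $H_{r+1}\leq h_a$ in the $\tau-1$ slots before $u$. Then $H_r(u)$ has mean at most $b+(1+\lambda_r)GA(h_a)$ and variance at most $4TG\lambda_r$. Since $\varphi(h_a)<h_a$, Chebyshev's inequality shows that $H_r(u)>h_a$ has conditional probability at most $C_3\lambda_r$ for small $\delta'$, where $C_3$ depends only on $T$, the switch and $h_a$. Call the occurrence of $H_r(u)>h_a$ under this supposition a \emph{fault} at $(r,u)$.

If $H_i(u)>h_a$, we follow the violations backward in time. This leads to a fault at some $(i+a,u')$ with $u-a\tau\leq u'\leq u$. Therefore
\begin{equation*}
\mathbb{P}\{H_i(u)>h_a\}\leq C_3\delta'\tau\sum_{a\geq0}(a+1)2^{-a}=4C_3\tau\delta'
\end{equation*}
for all $i$ and $u$. Every tagged packet thus fails with probability at most $f(h_a)^T+O(\delta')$.

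If all attempts in slots $-\tau,\ldots,-1$ are destroyed, set instead $H_r(u)=\infty$ for $u<0$. The same argument, with the inequalities reversed and $\varphi(h_b)>h_b$, bounds the failure probability from below by $f(h_b)^T-O(\delta')$, uniformly in the link and in time. For small $\delta'$ the difference is at least $c$.

\section{Proof of Theorem~\ref{th5}}
\label{app6}
We use the following result of Alon, Feige, Wigderson and Zuckerman~\cite{afwz}. For every $R$ there is $\Delta$ such that it is NP-hard to approximate within a factor $2R$ the independence number $\mathrm{is}(\mathcal G)$ of a graph $\mathcal G$ of maximum degree $\Delta$. Put $\zeta=1/(\Delta+1)$. If $\mathcal G$ has $n$ vertices, then $\mathrm{is}(\mathcal G)\geq\zeta n$.

Write $P(h)=f(h)^T$. By Lemma~\ref{lemswitch}, choose an \emph{edge switch} with fixed points $h_-,h_0,h_+$, and a rational $\sigma$ such that
\begin{equation}
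\label{sigma}
P(h_0)-P(h_-)<\sigma<P(h_+)-P(h_-).
\end{equation}
The value of $\sigma$ can be made arbitrarily small. Next choose a \emph{vertex switch}, with fixed points $h'_-,h'_0,h'_+$, such that $P(h'_+)-P(h'_-)<\sigma$. These choices do not depend on $R$.

Each vertex $v$ receives a secondary user of unit weight and a chain for the vertex switch. The user interferes only with the head of this chain, with coefficient $\mu=h'_+-h'_0$. The head has noise hazard $h'_0-\xi$, where
\begin{equation*}
\xi=\tfrac12\min(\zeta\mu,\ h'_0-h'_-).
\end{equation*}
For every $\kappa_v\in[0,1]$, all hazards of the chain lie in $[h'_-,h'_+]$, so its links lose less than $\sigma$. If the chain is long enough, its last hazard is as close as we wish to $h'_-$ when $\kappa_v=0$, and to $h'_+$ whenever $\kappa_v\geq\zeta$.

Each edge $uv$ receives a chain for the edge switch. Its head is hit by the last links of the chains of $u$ and $v$, each with coefficient $K$. Put $a_\pm=A(h'_\pm)$ and $\chi=K(a_+-a_-)$, and give the head the noise hazard
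\begin{equation*}
h_0-\chi/2-K(a_-+a_+).
\end{equation*}
Take $K\leq1$ so small that this is at least $h_0/2$, and that $h_0\pm2\chi\in(h_-,h_+)$. For long enough vertex chains, the hazard of the head is within $\chi/4$ of
\begin{itemize}
\item $h_0-3\chi/2$, if $\kappa_u=\kappa_v=0$;
\item $h_0-\chi/2$, if one level is zero and the other is at least $\zeta$;
\item $h_0+\chi/2$, if both levels are at least $\zeta$.
\end{itemize}
In the first two cases all hazards of the edge chain lie in $(h_-,h_0)$, so by~(\ref{sigma}) its links lose less than $\sigma$. In the third case, if the edge chain is long enough, its last link loses more than $\sigma$, again by~(\ref{sigma}).

The lengths of the chains and the margins in these strict inequalities do not depend on $\mathcal G$. Each hazard is one of finitely many continuous functions of the parameters and of at most two levels. We may therefore replace the parameters by nearby rationals, and choose a rational $\lambda\leq\delta$ so small that the same inequalities hold for the true losses $\mathcal J_i(\underline\kappa)-\mathcal J_i(\underline0)$. The resulting network is acyclic and has size linear in that of $\mathcal G$. By Lemma~\ref{lemswitch}, its loads and noise probabilities satisfy bounds $\Gamma$ and $\rho$ that depend only on $T$.

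The indicator vector of an independent set is feasible for~(\ref{optprob}). Conversely, for any feasible $\underline\kappa$ the set $\{v:\kappa_v\geq\zeta\}$ is independent, and so
\begin{equation*}
\sum_v\kappa_v\leq\mathrm{is}(\mathcal G)+\zeta n\leq2\,\mathrm{is}(\mathcal G).
\end{equation*}
The optimum thus lies between $\mathrm{is}(\mathcal G)$ and $2\,\mathrm{is}(\mathcal G)$. Approximating it within $R$ would approximate $\mathrm{is}(\mathcal G)$ within $2R$.

\end{document}
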